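\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathcal C}
\newcommand{\aep}{\mathfrak{ae}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Averages Over Nagata Covers]{Averages Over Nagata Covers and Lipschitz
Extensions Into Quasi-Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

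\begin{abstract}
Let $\N$ be a subset of a metric space $\M$, and suppose that $\N$ has Nagata
dimension at most $d$ with constant $\gamma$. B\'ima proved that a Lipschitz map
from $\N$ into a $p$-Banach space, $0<p\leq 1$, extends to $\M$ with its
Lipschitz constant multiplied by at most a $p$-dependent multiple of
$\gamma(d+1)^{1/p-1}\log(d+2)$. We give a short and self-contained proof which
needs no Whitney cover. The extension is a plain average over the members of the
Nagata covers that meet a ball of varying radius, and it is estimated by
shifting the variable of integration. The proof also shows that the logarithm
can be omitted whenever $p<1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $\N$ be a non-empty subset of a metric space $(\M,\rho)$. The
\emph{Lipschitz extension problem} is to decide whether the Lipschitz maps from
$\N$ into a given target extend to $\M$, and how much their Lipschitz constants
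must grow in the process. This paper concerns quasi-Banach targets, and bounds
which depend on the geometry of $\N$ alone. We begin with the relevant notions.

\begin{defn}
Let $0<p\leq 1$. A \emph{$p$-Banach space} is a vector space $Z$ with a map
$\lVert\cdot\rVert:Z\to[0,\infty)$ which vanishes only at the origin, satisfies
\[
  \lVert\alpha u\rVert=|\alpha|\lVert u\rVert
  \quad\text{and}\quad
  \lVert u+v\rVert^p\leq\lVert u\rVert^p+\lVert v\rVert^p
\]
for all scalars $\alpha$ and all $u,v\in Z$, and makes the metric
$\lVert u-v\rVert^p$ complete. For a map $f$ from a metric space into $Z$, we
write $\Lip f$ for the least $L$ such that
$\lVert f(x)-f(y)\rVert\leq L\rho(x,y)$ for all $x,y$.
\end{defn}

\begin{defn}
The \emph{absolute $p$-extendability constant} $\aep_p(\N)$ is the infimum of
those $K$ for which the following holds. Whenever $\M\supseteq\N$ is a metric
space and $Z$ is a $p$-Banach space, each Lipschitz map $f:\N\to Z$ is the
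restriction of some $f':\M\to Z$ with $\Lip f'\leq K\Lip f$.
\end{defn}

\begin{notation}
We write $A\lesssim B$ if $A/B$ is bounded by an absolute constant, and
$A\lesssim_p B$ if it is bounded by a function of $p$. Logarithms are natural
unless a base is shown.
\end{notation}

A space $\N$ is \emph{doubling} with constant $\lambda\in\mathbb N$ if each of
its closed balls is covered by $\lambda$ closed balls of half the radius. Lee
and Naor \cite{LN} proved that $\aep_1(\N)\lesssim\log\lambda$ for such spaces,
extending a theorem of Johnson, Lindenstrauss and Schechtman \cite{JLS} on
subsets of finite-dimensional normed spaces. Albiac, Ansorena, C\'uth and Doucha
\cite{AACD} showed that $\aep_p(\N)$ remains finite for $p<1$. The following
condition covers doubling spaces, metric trees and many further examples; see
\cite{LS}.

\begin{defn}\label{def:nagata}
Let $d\in\mathbb N_0$ and $\gamma\geq 1$. The space $\N$ has \emph{Nagata
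dimension at most $d$ with constant $\gamma$} if, for each $s>0$, it can be
covered by non-empty sets of diameter at most $\gamma s$ so that no subset of
$\N$ of diameter at most $s$ meets more than $d+1$ of them. We call such a
family a \emph{Nagata cover at scale $s$}.
\end{defn}

For these spaces, the finiteness of $\aep_1(\N)$ is due to Lang and
Schlichenmaier \cite{LS}, and a bound of order $\gamma d^3$ to Naor and
Silberman \cite{NS}. The theorem we are interested in is the main result of
\cite{Bima}. Its case $p=1$ was obtained independently by Basso \cite{Basso}.

\begin{thm}[B\'ima \cite{Bima}]\label{thm:bima}
For $0<p\leq1$, every metric space $\N$ of Nagata dimension at most $d$ with
constant $\gamma$ satisfies
$\aep_p(\N)\lesssim_p\gamma(d+1)^{1/p-1}\log(d+2)$.
\end{thm}

The proof in \cite{Bima} has three stages. First, the Nagata covers of $\N$ are
turned into a Whitney cover of $\M\setminus\N$, whose overlap, depth, diameters
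and distances from $\N$ have to be controlled. Second, following \cite{JLS}, a
partition of unity is formed from the $m$-th powers of the distances to the
complements of the covering sets. It is estimated by differentiation and an
inequality between means, and $m$ is optimized. Third, pairs of points outside
$\N$ are treated in two ways, according to whether they share a covering set.
Basso \cite{Basso} also uses a Whitney cover and the method of \cite{JLS}, and
he shortens the last stage by passing to pointwise Lipschitz constants, a
reduction which is unavailable for $p<1$. Albiac and Ansorena \cite{AA} have
recently refined the constants in the same scheme and adapted it to $p$-metric
domains, with an enlarged target.

We replace this scheme by one formula and one lemma. Fix Nagata covers $\C_j$ of
$\N$ at the scales $2e^{j+1}$, $j\in\mathbb Z$, and mark a point $z_C$ in each
of their members $C$. Let $S(x,t)$ consist of the members of
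$\C_{\lfloor t\rfloor}$ that meet the open ball of radius $e^t$ about $x$. For
$r(x)=\rho(x,\N)>0$, our extension is
\begin{equation}\label{eq:formula}
  f'(x)=\int_{\log r(x)}^{\log r(x)+1}
  \frac{1}{|S(x,t)|}\sum_{C\in S(x,t)}f(z_C)\,dt .
\end{equation}
The integrand takes finitely many values, so the lack of local convexity causes
no difficulty. The lemma says that moving $x$ by $\delta\cdot r(x)$ changes the
weight of the $k$-th nearest member of a cover by an amount of order at most
$\delta/k$. Summing the $p$-th powers of these changes gives
Theorem~\ref{thm:bima} in the following stronger form.

\begin{introthm}[cf.~Theorem~\ref{thm:extension} and
Corollary~\ref{cor:nagata}]\label{introthm:main}
Let $0<p\leq 1$, and let $\N$ have Nagata dimension at most $d$ with constant
$\gamma$. Then
\[
  \aep_p(\N)\leq 108\,\gamma\Bigl(4\sum_{k=1}^{d+1}k^{-p}\Bigr)^{1/p}
  \lesssim_p\gamma(d+1)^{1/p-1}\log(d+2).
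\]
If $p<1$, then in fact $\aep_p(\N)\lesssim_p\gamma(d+1)^{1/p-1}$.
\end{introthm}

To our knowledge, the last assertion is new. In \cite{Bima}, the change of the
weights is first bounded in $\ell_1$, which costs $\log(d+2)$, and the passage
to $p$-th powers then costs $(d+1)^{1/p-1}$. A bound on each individual weight
avoids paying twice.

The ingredients of \eqref{eq:formula} have a history. Brudnyi and Brudnyi
\cite{BB} extend Banach-valued maps by averaging, against a doubling measure,
over balls of radius proportional to the distance from the subset. The use of a
random radius, together with a harmonic sum over centers ranked by distance,
comes from the random partitions of Calinescu, Karloff and Rabani \cite{CKR},
which Lee and Naor \cite{LN} brought into extension theory. Our uniform average
over $S(x,t)$ is what remains of the random ordering in that method after taking
expectations. At a single scale, weights of this form are the Shapley values of
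the airport game of Littlechild and Owen \cite{LO}. We also mention that Conroy
and Filtser \cite{CF} convert covers of bounded overlap into padded random
partitions with a logarithmic loss. Our contribution is to apply such weights
directly to the Nagata covers, at all scales at once, and to estimate them one
by one. None of the results just mentioned is used in the proof.

Section~\ref{sec:averages} contains the construction and the whole proof of the
extension estimate. In Section~\ref{sec:estimates}, we bound the sum in
Theorem~\ref{introthm:main} and specialize to doubling spaces and metric graphs.
Section~\ref{sec:open} raises the question of sharpness.

\section{Averages Over Nagata Covers and Lipschitz Extensions}
\label{sec:averages}

Throughout this section, $\N\subseteq(\M,\rho)$ is non-empty and has Nagata
dimension at most $d$ with constant $\gamma$. We fix $0<p\leq1$ and write
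\[
  r(x)=\rho(x,\N),\qquad H=\sum_{k=1}^{d+1}k^{-p}.
\]

\begin{thm}\label{thm:extension}
Every Lipschitz map $f$ from $\N$ into a $p$-Banach space $Z$ has an extension
$f':\M\to Z$ with $\Lip f'\leq108\,\gamma\,(4H)^{1/p}\Lip f$.
\end{thm}

We first describe the weights in \eqref{eq:formula}. For each $j\in\mathbb Z$,
let $\C_j$ be a Nagata cover of $\N$ at scale $2e^{j+1}$. Sums over $C$ run
through the disjoint union of these covers, and $z_C$ is a fixed point of $C$.
Given $x\in\M$ with $r(x)>0$, put
\[
  S(x,t)=\{C\in\C_{\lfloor t\rfloor}:\rho(x,C)<e^t\},\qquad t\in\mathbb R .
\]
The set $\{z\in\N:\rho(x,z)<e^{j+1}\}$ has diameter at most $2e^{j+1}$, so it
meets at most $d+1$ members of $\C_j$. These include all members of $S(x,t)$ for
$j\leq t<j+1$, and $S(x,t)$ increases with $t$ in this range. Moreover, $S(x,t)$
is non-empty precisely when $t>\log r(x)$. We may therefore define
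\[
  I_C(x)=\{t<\log r(x)+1:C\in S(x,t)\},\qquad
  \phi_C(x)=\int_{I_C(x)}\frac{dt}{|S(x,t)|}.
\]
Each $I_C(x)$ is a subinterval, possibly empty, of $(\log r(x),\log r(x)+1)$,
and summing under the integral sign gives $\sum_C\phi_C(x)=1$.

Call $C$ \emph{active at $x$} if $I_C(x)\neq\emptyset$. In that case, taking any
$t\in I_C(x)$, we find
\begin{equation}\label{eq:near}
  \rho(x,z_C)\leq\rho(x,C)+\diam C\leq e^t+2\gamma e^{t+1}\leq18\gamma\,r(x),
\end{equation}
because $e^t<e\cdot r(x)$ and $e+2e^2<18$.

The active sets come from at most two of the covers, and each cover supplies at
most $d+1$ of them. Within each cover, list the active sets by increasing
distance from $x$, breaking ties arbitrarily. Put $w_C(x)=1/k$ if $C$ is the
$k$-th set on its list, and $w_C(x)=0$ if $C$ is not active. Whenever $S(x,t)$
contains an active set, it also contains all earlier sets on the same list.
Hence
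\begin{equation}\label{eq:rank}
  \frac1{|S(x,t)|}\leq w_C(x)\ \text{ for }t\in I_C(x),
  \qquad\text{and}\qquad
  \sum_C w_C(x)^p\leq 2H .
\end{equation}
In particular, $\phi_C(x)\leq w_C(x)$.

\begin{lemma}\label{lemma:shift}
Let $x,y\in\M$ satisfy $r(x),r(y)>0$, and put
$\delta=\rho(x,y)/\min\{r(x),r(y)\}$. Then, for every $C$,
\[
  \phi_C(x)-\phi_C(y)\leq\min\{1,2\delta\}\cdot w_C(x).
\]
\end{lemma}

\begin{proof}
Since $\phi_C(x)\leq w_C(x)$, it suffices to prove the bound $2\delta w_C(x)$,
and we may assume that $C\in\C_j$ is active at $x$. For every non-empty
$D\subseteq\N$, we have $\rho(x,y)\leq\delta\rho(y,D)$ and
$\rho(x,y)\leq\delta\rho(x,D)$. As $1+\delta\leq e^\delta$, the triangle
inequality gives
\begin{equation}\label{eq:ratio}
  \rho(x,D)\leq e^{\delta}\rho(y,D)
  \quad\text{and}\quad
  \rho(y,D)\leq e^{\delta}\rho(x,D).
\end{equation}

The left endpoint of $I_C(x)$ is $\alpha=\max\{j,\log\rho(x,C)\}$. Let $I$ be
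the set of all $t\in I_C(x)$ with $t>\alpha+2\delta$. If $t\in I$, then both $t$
and $t-\delta$ lie in $[j,j+1)$, so the first inequality in \eqref{eq:ratio}
shows that
\[
  S(y,t-\delta)\subseteq S(x,t).
\]
Also $t-\delta\in I_C(y)$, since \eqref{eq:ratio} with $D=C$ and with $D=\N$
yields
\[
  \log\rho(y,C)\leq\alpha+\delta<t-\delta<\log r(x)+1-\delta\leq\log r(y)+1 .
\]
Finally, $I_C(x)\setminus I$ has length at most $2\delta$. By \eqref{eq:rank},
we conclude that
\[
  \phi_C(y)\geq\int_I\frac{dt}{|S(y,t-\delta)|}
  \geq\int_I\frac{dt}{|S(x,t)|}
  \geq\phi_C(x)-2\delta\,w_C(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
By scaling, assume that $\Lip f\leq1$. As $Z$ is complete, $f$ extends by
continuity to the closure $\{r=0\}$ of $\N$ with the same Lipschitz constant.
This defines $f'$ on the closure. For $r(x)>0$, we set
$f'(x)=\sum_C\phi_C(x)f(z_C)$, which is the finite sum described by
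\eqref{eq:formula}.

Take $x,y\in\M$ with $r(y)\leq r(x)$ and $r(x)>0$, and write
$\varepsilon=\rho(x,y)$ and $r=r(y)$. Since $r(x)\leq r+\varepsilon$, it follows
from \eqref{eq:near} that
\begin{equation}\label{eq:both}
  \rho(x,z_C)\leq18\gamma(r+\varepsilon)
  \quad\text{whenever $C$ is active at $x$ or at $y$,}
\end{equation}
where no set counts as active at $y$ if $r=0$.

If $r=0$, then \eqref{eq:rank} and \eqref{eq:both} give at once
\[
  \lVert f'(x)-f'(y)\rVert^p
  \leq\sum_C\phi_C(x)^p\lVert f(z_C)-f'(y)\rVert^p
  \leq2H(19\gamma\varepsilon)^p .
\]

If $r>0$, let $z$ be any one of the points $z_C$ in \eqref{eq:both}, so that all
of them lie within $36\gamma(r+\varepsilon)$ of $z$. Both families of weights
sum to one, whence
\[
  f'(x)-f'(y)=\sum_C\bigl(\phi_C(x)-\phi_C(y)\bigr)\bigl(f(z_C)-f(z)\bigr).
\]
Lemma~\ref{lemma:shift}, applied to $(x,y)$ and to $(y,x)$, bounds
$|\phi_C(x)-\phi_C(y)|$ by $\min\{1,2\varepsilon/r\}\max\{w_C(x),w_C(y)\}$.
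Using \eqref{eq:rank} and the inequality
$\min\{1,2\varepsilon/r\}(r+\varepsilon)\leq2\varepsilon+\varepsilon$, we obtain
\[
  \lVert f'(x)-f'(y)\rVert^p
  \leq4H\bigl(\min\{1,2\varepsilon/r\}\cdot36\gamma(r+\varepsilon)\bigr)^p
  \leq4H(108\gamma\varepsilon)^p .\qedhere
\]
\end{proof}

The weights do not depend on $f$, $Z$ or $p$. Thus $f\mapsto f'$ is a linear
extension operator, and if $\N$ is closed, then $f'$ takes its values in the
convex hull of $f(\N)$. Both features are shared by the construction in
\cite{Bima}.

\section{Estimates for Metrics with Finite Nagata Dimension}
\label{sec:estimates}

Two elementary bounds on $H$ complete the proof of Theorem~\ref{introthm:main},
and hence of Theorem~\ref{thm:bima}.

\begin{cor}\label{cor:nagata}
Let $\N$ have Nagata dimension at most $d$ with constant $\gamma$. Then
\begin{align*}
  \aep_p(\N)&\leq108\cdot4^{1/p}\,\gamma\,(d+1)^{1/p-1}\log_2(d+2)
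    &&\text{for }0<p\leq1,\\
  \aep_p(\N)&\leq108\Bigl(\frac4{1-p}\Bigr)^{1/p}\gamma\,(d+1)^{1/p-1}
    &&\text{for }0<p<1.
\end{align*}
\end{cor}

\begin{proof}
Put $n=d+1$. The concavity of $u\mapsto u^p$ and the inequality
$1/k\leq\log_2(1+1/k)$ give
\[
  H^{1/p}\leq n^{1/p-1}\sum_{k=1}^n\frac1k\leq n^{1/p-1}\log_2(n+1).
\]
For $p<1$, we also have $H\leq\int_0^nu^{-p}\,du=n^{1-p}/(1-p)$. Now apply
Theorem~\ref{thm:extension}.
\end{proof}

For doubling spaces, the bound in \cite{Bima} is
$\aep_p(\N)\lesssim_p\lambda^{3/p-3}\log\lambda$. The usual cover by balls about
a net recovers it, with some room to spare when $p<1$.

\begin{cor}\label{cor:doubling}
Let $\N$ be doubling with constant $\lambda\geq2$. Then
$\aep_1(\N)\lesssim\log\lambda$, and $\aep_p(\N)\lesssim_p\lambda^{2/p-2}$ for
$0<p<1$.
\end{cor}

\begin{proof}
Given $s>0$, choose a maximal subset of $\N$ whose points are at mutual
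distances greater than $s$. The closed balls of radius $s$ about these points
cover $\N$ and have diameter at most $2s$. Let $A\subseteq\N$ have diameter at
most $s$, and let $a\in A$. The centers of the balls that meet $A$ lie in the
closed ball of radius $2s$ about $a$. This ball is covered by $\lambda^2$ closed
balls of radius $s/2$, each of which contains at most one center. So $\N$ has
Nagata dimension at most $\lambda^2-1$ with constant $2$, and
Corollary~\ref{cor:nagata} applies.
\end{proof}

\begin{rem}
Let $G$ be a countable connected weighted graph with no $K_m$ minor, and let
$\Sigma(G)$ be the metric graph obtained by replacing its edges with segments of
the prescribed lengths. It is shown in \cite{Bima} that $\Sigma(G)$ has Nagata
dimension at most $3^{2m-2}-1$ with a constant $\gamma\lesssim m$. We do not
reprove this dimension estimate. Combined with Corollary~\ref{cor:nagata}, it
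gives $\aep_p(\N)\lesssim_p m\cdot9^{m(1/p-1)}$ for all $\N\subseteq\Sigma(G)$
and $0<p<1$, which saves a factor of $m$ over the corresponding bound in
\cite{Bima}.
\end{rem}

\section{Open Problems}\label{sec:open}

Theorem~\ref{introthm:main} shows that the logarithm in Theorem~\ref{thm:bima}
is not needed for $p<1$. We do not know whether the remaining power of $d+1$ is
needed.

\begin{question}
Fix $0<p<1$. Do there exist $\gamma\geq1$, $c>0$ and metric spaces $\N_d$,
$d\in\mathbb N$, such that $\N_d$ has Nagata dimension at most $d$ with constant
$\gamma$ and $\aep_p(\N_d)\geq c\,(d+1)^{1/p-1}$?
\end{question}

\end{document}
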